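\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\Clear}{\mathit{Clear}}

\begin{document}

\title{On the Optimal Number of Reduction Steps\\ for Deterministic Negotiations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Negotiations are a concurrency model built from multiparty agreements. Three rules reduce every sound deterministic negotiation to a single atom, and a cubic number of rule applications is known to suffice. We determine the worst-case number up to a constant factor, for all numbers of atoms and outcomes. For $K$ atoms and $L=K+E$ outcomes it is $\Theta(\min\{K,E\}^3+KE)$ if $1\le E\le 2^{(1-\varepsilon)K}$; for larger $E$, the factor $K$ in the last term becomes a Gilbert--Varshamov distance. The upper bound comes from a new procedure that needs at most $K^3/8+KL$ applications. The lower bound holds for every reduction strategy. We also show that acyclic weakly deterministic negotiations may need exponentially many applications, which answers a question of Desel, Esparza and Hoffmann.
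\end{abstract}

\section{Introduction}

Negotiations were proposed by Esparza and Desel \cite{negI} as a model of concurrency in which synchronization and choice form a single primitive. In an \emph{atom}, several agents meet and select an outcome. The outcome transforms their internal states and tells each of them in which atoms it may engage next. A negotiation is \emph{deterministic} if there is always just one such atom.

A negotiation is \emph{sound} if it has no useless atoms and can always be completed. The input/output behaviour of a sound negotiation is that of a single atom, its \emph{summary}. Since the state space can be exponentially large, one tries to compute the summary with \emph{reduction rules}, which rewrite the negotiation itself.

In \cite{negII}, Esparza and Desel stated that the merge, iteration and shortcut rules summarize every sound deterministic negotiation with $K$ atoms and $L$ outcomes in $\mathcal{O}(K^4L)$ applications, and they conjectured that $\mathcal{O}(K^3L)$ suffice. Their procedure relied on a lemma that they later retracted. Desel, Esparza and Hoffmann \cite{DEH} gave a correct procedure with a cubic bound, of order $K^3+KL$. The method has been carried over to free-choice workflow nets \cite{EH} and to general static analyses \cite{EMW}, and soundness alone is \textsc{NLogSpace}-complete \cite{EKMW}. To our knowledge the bound of \cite{DEH} has not been improved, and no nontrivial lower bound is known.

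In this paper we determine the optimal bound. The right parameter is the \emph{excess} $E$, the number of outcomes of non-final atoms in excess of one per atom. Let $\Opt(K,E)$ be the number of applications that the best strategy needs in the worst case. We prove
\[
\Opt(K,E)\in\Theta\bigl(K+\min\{K,E\}^3+E\cdot\rho(K,E)\bigr)
\qquad\text{for all } K\ge2,\ E\ge1,
\]
where $\rho(K,E)$ is the least $d\ge 1$ such that $E\sum_{i\le d}\binom Ki\ge 2^K$. For $E\le 2^{(1-\varepsilon)K}$ we have $\rho\in\Theta(K)$. So the order $K^3+KL$ can be improved if $E\in o(K)$ or $E\ge 2^{K-o(K)}$, and it cannot be improved if $K\le E\le 2^{(1-\varepsilon)K}$. Our procedure needs at most $B^3/8+K(E+B+1)$ applications, where $B$ is the number of non-final atoms that offer a choice. The factor $1/8$ cannot be lowered below $1/12$, even for one agent.

The completeness results of \cite{negI,DEH} also cover acyclic \emph{weakly deterministic} negotiations, and \cite{DEH} leaves open whether these have a polynomial reduction algorithm. We show that they do not.

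Some of our ingredients are known. Atoms are treated in the order of their sets of parties also in \cite{DEH,EMW}. Our Lemma~\ref{lem:diff} is a relative of the uniqueness results for targets and markings in those papers, and of the lucency of free-choice nets \cite{Aalst}. Its direct proof makes the analysis of loops and fragments unnecessary. Lipton, Rose and Tarjan \cite{LRT} showed that most sparse graphs have cubic cost under every elimination ordering. This does not suffice for us, because a reduction sequence need not follow an elimination ordering: it may bypass an atom for some of its predecessors only, and may do so repeatedly.

Sections \ref{sec:syn} to \ref{sec:rules} recall the model and the rules. Section~\ref{sec:compl} gives the new procedure, and Section~\ref{sec:upper} counts its steps. Section~\ref{sec:lower} proves the matching lower bounds. Section~\ref{sec:weak} deals with weak determinism. The only result on negotiations that we use without proof is the correctness of the rules.

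\section{Negotiations: Syntax and Semantics}
\label{sec:syn}

The definitions of this section are from \cite{negI,negII}. Let $A$ be a finite set of \emph{agents}, each with a nonempty set $Q_a$ of internal states. A \emph{transformer} is a left-total relation on $\prod_{a\in A}Q_a$. Transformers can be combined by union, concatenation and star.

\begin{definition}
An \emph{atom} $n=(P_n,R_n,\delta_n)$ consists of a nonempty set $P_n\subseteq A$ of \emph{parties}, a finite nonempty set $R_n$ of \emph{outcomes}, and for each $r\in R_n$ a transformer $\delta_n(r)$ that acts on the states of the parties only.

A \emph{negotiation} $\N=(N,n_0,n_f,\X)$ consists of a finite set $N$ of atoms, an \emph{initial} atom $n_0$ and a \emph{final} atom $n_f$ with $P_{n_0}=P_{n_f}=A$, and a function $\X$. For $a\in P_n$ and $r\in R_n$, the value $\X(n,a,r)$ is a set of atoms that have $a$ as a party. It is empty exactly if $n=n_f$.
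\end{definition}

We also call the pair $(n,r)$ an outcome. If $n'\in\X(n,a,r)$, then $(n,r)$ has an \emph{arc} of $a$ from $n$ to $n'$. A negotiation is \emph{acyclic} if its arcs form no cycle.

\subsection{Semantics}

A \emph{marking} $x$ assigns a set of atoms to each agent. The initial marking $x_0$ assigns $\{n_0\}$ to all agents, and the final marking $x_f$ assigns $\emptyset$. The marking $x$ \emph{enables} $n$ if $n\in x(a)$ for all $a\in P_n$. Then any outcome $(n,r)$ can \emph{occur}, which replaces $x(a)$ by $\X(n,a,r)$ for all $a\in P_n$. A sequence of outcomes that can occur one after the other is an \emph{occurrence sequence}. A marking is \emph{reachable} if an occurrence sequence leads to it from $x_0$. A \emph{large step} is an occurrence sequence from $x_0$ to $x_f$.

\subsection{Soundness}

\begin{definition}
A negotiation is \emph{sound} if each atom is enabled by some reachable marking, and $x_f$ can be reached from each reachable marking.
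\end{definition}

In particular, a sound negotiation has no \emph{deadlock}: every reachable marking other than $x_f$ enables an atom. The transformer of an occurrence sequence is the concatenation of the transformers of its outcomes. The \emph{summary} of a sound negotiation is the atom with parties $A$ and outcomes $R_{n_f}$ in which the transformer of $r$ is the union of the transformers of all large steps ending with $(n_f,r)$.

\section{Deterministic Negotiations}
\label{sec:det}

\begin{definition}
An agent $a$ is \emph{deterministic} if all sets $\X(n,a,r)$ with $n\ne n_f$ are singletons. A negotiation is \emph{deterministic} if all its agents are.
\end{definition}

We write SDN for sound deterministic negotiation, and identify singletons with their elements. A reachable marking $x\ne x_f$ of an SDN is then a map $A\to N$, and we say that $a$ \emph{is at} $x(a)$.

The \emph{target} of an outcome $(n,r)$ with $n\neq n_f$ is the map $a\mapsto\X(n,a,r)$ on $P_n$. The outcome, or its target, \emph{enables} $n'$ if $P_{n'}\subseteq P_n$ and $\X(n,a,r)=n'$ for all $a\in P_{n'}$. (This is called unconditional enabling in \cite{negII}.)

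\begin{definition}
A \emph{choice atom} is an atom $n\ne n_f$ with at least two outcomes. The \emph{excess} of a negotiation is $\sum_{n\ne n_f}(|R_n|-1)$.
\end{definition}

If there are $K$ atoms, $L$ outcomes and $B$ choice atoms, and the excess is $E$, then $B\le\min\{K,E\}$. The choice atoms have $E+B\le L-1$ outcomes altogether.

\section{Reduction Rules for Deterministic Negotiations}
\label{sec:rules}

We use the three rules of \cite{negII}. We spell out the provisos on $n_0$ and $n_f$ which ensure that the result is a negotiation with the same final outcomes.

\begin{definition}[Merge rule]

\noindent{\bf Guard:} Two distinct outcomes $r_1,r_2$ of an atom $n\ne n_f$ have the same target.

\noindent{\bf Action:} Replace them by one outcome with this target and the transformer $\delta_n(r_1)\cup\delta_n(r_2)$.
\end{definition}

\begin{definition}[Iteration rule]

\noindent{\bf Guard:} An outcome $(n,r)$ enables $n$, and $n$ has further outcomes.

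\noindent{\bf Action:} Delete $r$, and replace $\delta_n(r')$ by $\delta_n(r)^*\delta_n(r')$ for every other $r'\in R_n$.
\end{definition}

\begin{definition}[Shortcut rule]

\noindent{\bf Guard:} An outcome $(n,r)$ enables an atom $n'\ne n$, the \emph{pivot}. If $n'=n_f$, then $r$ is the only outcome of $n$, and no other outcome has an arc to $n_f$.

\noindent{\bf Action:} Replace $r$ by one new outcome for each $r'\in R_{n'}$. It has the transformer $\delta_n(r)\delta_{n'}(r')$, and it sends $a$ to $\X(n',a,r')$ if $a\in P_{n'}$ and to $\X(n,a,r)$ otherwise. If now no arc leads to $n'$ and $n'\ne n_0$, remove $n'$. If $n'$ was the final atom, then $n$ takes its place.
\end{definition}

\begin{theorem}[\cite{negI,negII,DEH}]
\label{thm:correct}
Applied to an SDN, each of the three rules yields an SDN with the same summary.
\end{theorem}

A \emph{reduction} of $\N$ is a sequence of rule applications that leads from $\N$ to a single atom. Let $\Opt(\N)$ be the least length of a reduction of $\N$. Let $\Opt(K,E)$ be the supremum of $\Opt(\N)$ over all SDNs, with any number of agents, that have at most $K$ atoms and excess at most $E$.

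A shortcut that does not remove its pivot $n'$ duplicates the outcomes of $n'$. We say that it has \emph{overhead} $|R_{n'}|$. All other applications have overhead $0$.

\begin{lemma}
\label{lem:length}
The length of a reduction of an SDN with $K$ atoms and excess $E$ is $K-1+E$ plus its total overhead.
\end{lemma}
\begin{proof}
The number of outcomes of non-final atoms goes from $K-1+E$ to $0$. An application with overhead $c$ changes this number by $c-1$.\qed
\end{proof}

\section{Completeness}
\label{sec:compl}

We first show that the target of an outcome is determined by the atoms it enables. This allows us to treat the choice atoms with a given set of parties like the states of a finite automaton.

\subsection{Default outcomes}

\begin{lemma}
\label{lem:default}
In an SDN one can choose a \emph{default outcome} for every atom $n\ne n_f$, and a linear order $\prec$ on the atoms, such that:
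\begin{itemize}
\item[(1)] every arc of a default outcome leads to a larger atom;
\item[(2)] every reachable marking $x\ne x_f$ enables the least atom of $\{x(a)\mid a\in A\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $a\in P_n$ let $d_a(n)$ be the length of a shortest path from $n$ to $n_f$ along arcs of $a$. It is finite because $n$ occurs in some large step. Number the agents. For $n\ne n_f$, let $a$ be the first party of $n$, and choose as default an outcome $r$ with $d_a(\X(n,a,r))<d_a(n)$.

A \emph{default run} is an occurrence sequence of default outcomes that starts at a reachable marking other than $x_f$. Each of its steps decreases the vector $(d_a(x(a)))_{a\in A}$ lexicographically, so default runs are finite. As there are no deadlocks, a maximal default run ends at a marking that enables $n_f$. An agent can only leave an atom by an occurrence of this atom. Therefore:
\begin{itemize}
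\item[($*$)] If some agent is at $m$ at the start of a maximal default run, then the run passes through a marking that enables $m$.
\end{itemize}

Suppose that the arcs of default outcomes form a cycle. Take a reachable marking that enables an atom of the cycle, and let its default outcome occur. Some agent is now at the next atom of the cycle, which by ($*$) can be enabled by a default run. Continuing in this way gives an infinite default run. So there is no such cycle, and any topological order satisfies (1).

For (2), let $m$ be the least atom in question. By ($*$), a default run leads from $x$ to a marking that enables $m$. For every party $a$ of $m$, (1) gives $x(a)\preceq m$, and hence $x(a)=m$.\qed
\end{proof}

\subsection{Markings and targets}

\begin{lemma}
\label{lem:diff}
Let $x,y\ne x_f$ be distinct reachable markings of an SDN, and let $D=\{a\mid x(a)\ne y(a)\}$. Then $x$ or $y$ enables an atom $m$ with $P_m\subseteq D$.
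\end{lemma}
\begin{proof}
Let $m$ be the least atom among the values of $x$ and $y$, and assume that it is a value of $x$. By Lemma~\ref{lem:default}, $x$ enables $m$. If $P_m\subseteq D$, we are done. Otherwise $m$ is also a value of $y$, and so $y$ enables $m$ too. Then $P_m\cap D=\emptyset$, and in particular $m\ne n_f$.

Let the default outcome of $m$ occur at both markings. The new markings differ on the same set $D$, the agents of $D$ have not moved, and the least atom has become larger. So after finitely many repetitions one of the two markings enables an atom with parties in $D$. As the agents of $D$ never moved, $x$ or $y$ enables this atom as well.\qed
\end{proof}

\begin{corollary}
\label{cor:target}
Let $X\subseteq A$. If two reachable markings $x,y\ne x_f$ of an SDN agree outside $X$, and enable the same atoms with parties in $X$, then $x=y$. In particular, two outcomes of a non-final atom that enable the same atoms have the same target.
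\end{corollary}
\begin{proof}
If $x\ne y$, the atom of Lemma~\ref{lem:diff} has its parties in $X$ and is enabled by only one of the markings. For the second claim, let the two outcomes occur at the same reachable marking.\qed
\end{proof}

\subsection{The reduction procedure}

The procedure works in rounds. A round picks a set $X$ that is minimal, with respect to inclusion, among the sets of parties of choice atoms. Let $C$ be the set of choice atoms $n$ with $P_n=X$. Call a non-final atom \emph{plain} if it has only one outcome at the start of the round. By minimality, an outcome of an atom of $C$ can only enable plain atoms, atoms of $C$, or $n_f$.

To \emph{flatten} $C$ means to apply shortcuts with plain pivots to the outcomes of $C$ as long as possible, and then to merge outcomes of $C$ as long as possible. After that, an outcome of $C$ either sends all of $X$ to one atom $c\in C$, and we say that it \emph{leads to} $c$, or it enables no atom except possibly $n_f$, and we call it an \emph{exit}.

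For $C=\{c_1,\dots,c_k\}$, the operation $\Clear(i,j)$ does nothing unless $c_i$ is still present and has an outcome leading to $c_j$. In that case it applies to this outcome the iteration rule if $i=j$, and the shortcut rule if $i\ne j$. It then merges outcomes of $c_i$ as long as possible.

\begin{lemma}
\label{lem:flat}
Flattening uses each plain atom at most once as a pivot for each outcome of $C$. After flattening, and after every subsequent call of $\Clear$, each atom of $C$ has at most one outcome leading to each $c_j$, at most one exit, and no other outcomes.
\end{lemma}
\begin{proof}
The pivots used for one outcome form an occurrence sequence that can follow this outcome. It consists of default outcomes, so by Lemma~\ref{lem:default}(1) no atom occurs in it twice.

All atoms of $C$ have the same parties. So a shortcut with pivot $c_j$ creates outcomes with the same targets as those of $c_j$, and these are again exits or lead to atoms of $C$. It remains to show that two exits of the same atom can be merged. If $X\ne A$, neither of them enables any atom. If $X=A$, both enable $n_f$, because there are no deadlocks. By Theorem~\ref{thm:correct} the current negotiation is an SDN, and so Corollary~\ref{cor:target} applies.\qed
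\end{proof}

\begin{center}
\begin{tabular}{r@{\quad}l}
1 & {\bf while} there is a choice atom {\bf do}\\
2 & \quad pick $X$ and $C$ as above; \ $k\leftarrow|C|$; \ $h\leftarrow\lfloor k/2\rfloor$\\
3 & \quad flatten $C$\\
4 & \quad number $C$ so that at most half of its outcomes lead to a smaller index\\
5 & \quad {\bf for} $m=1,\dots,h$ {\bf do}\\
6 & \qquad {\bf for} $j=1,\dots,m$ {\bf do} $\Clear(m,j)$\\
7 & \qquad {\bf for} $i=1,\dots,m-1$ {\bf do} $\Clear(i,m)$\\
8 & \quad {\bf for} $i=h+1,\dots,k$ {\bf do for} $j=1,\dots,h$ {\bf do} $\Clear(i,j)$\\
9 & \quad {\bf for} $m=h+1,\dots,k$ {\bf do for} $i=m,\dots,k$ {\bf do} $\Clear(i,m)$\\
10 & \quad {\bf for} $i=k,k-1,\dots,1$ {\bf do for} $j=h+1,\dots,k$ {\bf do} $\Clear(i,j)$\\
11 & {\bf while} $|N|>1$ {\bf do} apply the shortcut rule to the outcome of $n_0$
\end{tabular}
\end{center}

For line 4, take any numbering or its reverse. Lines 5 to 7 follow the row-by-row elimination scheme known as the Gauss--Huard method \cite{Huard}, and line 9 is ordinary elimination. The first scheme updates the $m-1$ earlier atoms, the second the $k-m$ later ones. We switch when the second becomes cheaper.

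\begin{theorem}
\label{thm:complete}
The procedure reduces every SDN to its summary. Line 11 has no overhead.
\end{theorem}
\begin{proof}
Call an atom of $C$ \emph{$m$-clean} if none of its outcomes leads to any of $c_1,\dots,c_m$. We disregard atoms that have been removed.

Suppose that $c_1,\dots,c_{m-1}$ are $(m-1)$-clean before pass $m$ of the loop in line 5. Then line 6 makes $c_m$ $m$-clean, and line 7 does the same for $c_1,\dots,c_{m-1}$. So after this loop $c_1,\dots,c_h$ are $h$-clean, and after line 8 all atoms of $C$ are. Pass $m$ of line 9 makes first $c_m$ and then $c_{m+1},\dots,c_k$ $m$-clean. Hence each $c_i$ is $\max\{i,h\}$-clean before line 10. By downward induction on $i$ and Lemma~\ref{lem:flat}, line 10 leaves $c_i$ with an exit as its only outcome. The outcomes of atoms outside $C$ do not change. So each round decreases the number of choice atoms by $k$.

In line 11, all outcomes of non-final atoms are default outcomes. As there are no deadlocks, the outcome of $n_0$ enables some atom $m$, and $m\succ n_0$. Suppose that an arc of an agent $a$ leads from an atom $n\ne n_0$ to $m$. Then $n\prec m$. But $a$ is at $m$ after the first step from $x_0$ and only moves upwards, so $n$ is never enabled. This contradicts soundness. Thus the shortcut rule applies, also if $m=n_f$, and it removes $m$.\qed
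\end{proof}

\section{Complexity}
\label{sec:upper}

\subsection{An explicit bound}

\begin{lemma}
\label{lem:round}
Let the negotiation have at most $K$ atoms. If the $k$ atoms of $C$ have $\ell$ outcomes at the start of a round, then the round has overhead at most $k^3/8+\ell(K-1)$.
\end{lemma}
\begin{proof}
There are at most $K-1-k$ plain atoms. So by Lemma~\ref{lem:flat} flattening has overhead at most $\ell(K-1-k)$. In lines 6 to 10, a pivot $c_m$ is $m$-clean, and so it has at most $k-m+1\le k$ outcomes.

The shortcuts of lines 6 and 8 are applied only to outcomes that led to a smaller index at line 4. They contribute at most $\ell k/2$. With $h'=\lceil k/2\rceil$, lines 7 and 9 contribute at most
\[
\sum_{i=0}^{h-1}i(k-i)\le\int_0^{k/2}\!z(k-z)\,dz=\frac{k^3}{12}
\quad\text{and}\quad
\sum_{i=0}^{h'-1}i(i+1)=\frac{h'^3-h'}{3}\le\frac{k^3}{24}+\frac{k^2}{8}.
\]
Line 10 performs at most $k^2/2$ shortcuts, each with overhead at most $1$. The sum is at most $k^3/8+\ell(K-1-k)+\ell k/2+k^2$. The claim follows from $k\le\ell/2$.\qed
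\end{proof}

\begin{theorem}
\label{thm:explicit}
An SDN with $K$ atoms, $L$ outcomes, $B$ choice atoms and excess $E$ is reduced by the procedure in at most
\[
\tfrac18B^3+K(E+B+1)\ \le\ \tfrac18K^3+KL
\]
rule applications.
\end{theorem}
\begin{proof}
Over all rounds, the numbers $k$ add up to $B$ and the numbers $\ell$ to $E+B$. By Lemmas \ref{lem:length} and \ref{lem:round} and Theorem~\ref{thm:complete}, the length is at most $K-1+E+B^3/8+(E+B)(K-1)$.\qed
\end{proof}

\subsection{Negotiations with many outcomes}

If $E$ is close to $2^K$, then it pays to merge outcomes before they are completely flattened. Write $\binom K{\le d}=\sum_{i\le d}\binom Ki$. We use the standard estimates $\binom K{\le d}\le(eK/d)^d$ for $1\le d\le K$, and $\binom K{\le K/4}\le 2^{0.82K}$.

\begin{definition}
For $E\ge1$, let $\rho(K,E)$ be the least integer $d\ge1$ such that $E\binom K{\le d}\ge2^K$.
\end{definition}

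For fixed $\varepsilon>0$ and $E\le2^{(1-\varepsilon)K}$ we have $\rho(K,E)\in\Theta(K)$. For $E\ge 2^{K-o(K)}$ we have $\rho(K,E)\in o(K)$.

\begin{lemma}
\label{lem:many}
For an SDN with at most $K$ atoms and excess at most $E$, where $E\geq 1$, the shortcuts and merges of line 3 can be ordered so that their total overhead in all rounds is $\mathcal O(E\cdot\rho(K,E))$.
\end{lemma}
\begin{proof}
Let $\rho=\rho(K,E)$ and $q=K/\rho$. The choice atoms have at most $2E$ outcomes, so any order has overhead at most $2EK$. This settles the case $q<1600$.

Let $q\ge1600$. Then $E\ge2^K(eq)^{-K/q}\ge2^{0.99K}$. Put $d=10\rho$ and $w=\binom{\lceil K/4\rceil}{d}$. Since $q^\rho\ge K$ and $q^{2\rho}\ge\binom K{\le\rho}$, we get
\[
w\ \ge\ (q/40)^{10\rho}\ \ge\ q^{5\rho}\ \ge\ K^3\,2^K/E .
\]

We treat the atoms $c\in C$ one by one. Let $\T$ be the set of targets that can be obtained from the outcomes of $c$ by zero or more shortcuts with plain pivots. They are the restrictions to $X$ of reachable markings that agree outside $X$. By Corollary~\ref{cor:target}, each of them is determined by the set of atoms it enables. So $|\T|\le2^K$, and at most $2^{0.82K}$ targets in $\T$ enable at most $K/4$ atoms. Call the other targets \emph{wide}.

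The atoms enabled by a wide target $t$ have pairwise disjoint sets of parties, and so they are all plain. Using any $d$ of them as pivots yields a target in $\T$. Different choices yield different targets, because the parties of a plain pivot leave it. So $t$ has a set $\T_t\subseteq\T$ of at least $w$ descendants after $d$ shortcuts.

Each $\T_t$ contains at least a fraction $w/2^K$ of $\T$. If we greedily choose $\lceil K2^K/w\rceil$ targets, then at most $2^Ke^{-K}<1$ of the sets $\T_t$ contain none of them. So some $H\subseteq\T$ with $|H|\le E/K^2+1$ meets all $\T_t$.

Bring every outcome of $c$ with a wide target into $H$ by $d$ shortcuts, and merge as long as possible. At most $|H|+2^{0.82K}$ outcomes remain, and each is flattened with overhead at most $K$. Summing over the at most $K$ choice atoms gives the bound $2Ed+K^2(E/K^2+1+2^{0.82K})\in\mathcal O(E\rho)$.\qed
\end{proof}

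\begin{theorem}
\label{thm:upper}
$\Opt(K,E)\in\mathcal O(K+\min\{K,E\}^3+E\cdot\rho(K,E))$.
\end{theorem}
\begin{proof}
A round calls $\Clear$ $\mathcal O(k^2)$ times, each time with overhead at most $k$. The numbers $k$ add up to $B\le\min\{K,E\}$. Now apply Lemmas \ref{lem:length} and \ref{lem:many} and Theorem~\ref{thm:complete}.\qed
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

The two main terms of Theorem~\ref{thm:upper} have different causes. The term $E\rho$ is due to concurrency and appears without cycles. The cubic term is due to cycles and appears without concurrency. Transformers play no role in this section.

\subsection{Codes}

\begin{lemma}
\label{lem:code}
For $K\ge2$ and $E\ge1$ we have $\Opt(K,E)\ge K-1+E$ and $\Opt(K,E)\ge E\cdot\rho(K,E)/4$.
\end{lemma}
\begin{proof}
For the first bound, apply Lemma~\ref{lem:length} to a chain of $K$ atoms with one agent, in which $n_0$ has $E+1$ outcomes. This gives the second bound if $\rho=\rho(K,E)\le4$. So let $\rho>4$, and hence $K>4$.

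Since $E\binom K{\le\rho-1}<2^K$, Gilbert's greedy construction \cite{Gilbert} yields $E+1$ words in $\{0,1\}^K$ at pairwise Hamming distance at least $\rho$. Deleting two positions leaves a set $Z$ of $E+1$ words of length $k=K-2$ at pairwise distance at least $\rho/2$.

Take agents $1,\dots,k$. For each position $i$ at which some word of $Z$ has a $1$, take an atom $m_i$ whose only party is $i$ and whose only outcome sends $i$ to $n_f$. For each $z\in Z$, the atom $n_0$ has an outcome that sends $i$ to $m_i$ if $z_i=1$, and to $n_f$ otherwise. This is an SDN with at most $K$ atoms and excess $E$.

The outcome of $m_i$ enables no atom. So, except for the last step, a reduction can only merge two outcomes of $n_0$ with the same word, or change a $1$ to a $0$ in the word of one outcome by a shortcut. At the end only the word $0^k$ is left. Following $z\in Z$ through the reduction gives a path from $z$ to $0^k$ whose edges are shortcuts.

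The open balls of radius $\rho/4$ around the words of $Z$ are disjoint, and at most one of them contains $0^k$. For each of the other words, at least $\rho/4$ shortcuts on its path start inside its ball. So there are at least $E\rho/4$ different shortcuts.\qed
\end{proof}

\subsection{Joined graphs and cores}

\begin{definition}
Let $s\ge2$ be an integer. A directed graph, possibly with loops, is \emph{$s$-joined} if for any two sets $Y,Y'$ of at least $s$ vertices each there is an edge from $Y$ to $Y'$. A \emph{core} is a set of at least $s$ vertices that induces a strongly connected subgraph.
\end{definition}

The following facts about expanding graphs are standard.

\begin{lemma}
\label{lem:joined}
\begin{itemize}
\item[(1)] For $0<\varepsilon<1$ and $k\ge2/\varepsilon$ there is an $\lceil\varepsilon k\rceil$-joined graph with $k$ vertices and at most $\lceil2/\varepsilon^2\rceil k$ edges.
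\item[(2)] In an $s$-joined graph, every set of at least $3s$ vertices contains a core.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Draw $\lceil2/\varepsilon^2\rceil k$ edges independently and uniformly. The probability that some pair $Y,Y'$ is missed is at most $4^ke^{-2k}<1$.

(2) Order the strongly connected components of the set topologically. If all have fewer than $s$ vertices, then some prefix has between $s$ and $2s$ vertices. At least $s$ vertices remain, and none of them has an edge into the prefix, a contradiction.\qed
\end{proof}

Let $G$ be an $s$-joined graph with vertex set $V$, where $k=|V|\ge14s$. The negotiation $\N_G$ has one agent and the atoms $V\cup\{n_0,n_f\}$. It has an outcome for each edge of $G$, an outcome from $n_0$ to each vertex, and an outcome from each non-final atom to $n_f$. It is an SDN, and its excess is $k$ plus the number of edges.

We fix an arbitrary reduction of $\N_G$. Every non-final atom keeps an outcome to $n_f$ as long as it is present. So $n_f$ is a pivot only in the last step, which we ignore. \emph{Time $t$} is the moment after $t$ steps. We say that $v$ \emph{absorbs} $j$ if a shortcut with pivot $j$ is applied to an outcome of $v$.

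With each non-final atom $v$ we associate two subsets of $V$. The set $S_v(t)$ contains the vertices to which $v$ has an outcome at time $t$. The set $U_v(t)$ is initially $\{v\}\cap V$, and it becomes $U_v\cup U_j$ when $v$ absorbs $j$. A removed atom keeps its last sets. We omit $t$ if it is clear.

A step changes the sets of at most one atom $v$. A merge changes nothing, and an iteration can only delete $v$ from $S_v$. If $v$ absorbs $j$, then $S_j$ is added to $S_v$, and only $j$ can be deleted from $S_v$. As $j\in U_j$ for all $j\in V$, induction shows:
\begin{equation}
\label{eq:closed}
\text{every successor in $G$ of a vertex of $U_v$ lies in $U_v\cup S_v$.}
\end{equation}

\begin{definition}
An atom $v$ is \emph{large} at time $t$ if $|U_v(t)|\ge s$, and \emph{small} otherwise. It \emph{covers} a core $W$ if it is large and $S_v\cap W=\emptyset$. An absorption is \emph{heavy} if its pivot is large at that moment.
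\end{definition}

Initially all atoms are small, and large atoms stay large. Part (2) of the next lemma follows the idea behind Eggan's treatment of star height \cite{Eggan}: a strongly connected set is first eliminated by an iteration at one of its own vertices.

\begin{lemma}
\label{lem:cover}
Let $W$ be a core.
\begin{itemize}
\item[(1)] If $S_v\cap W=\emptyset$, then $v$ is large iff $U_v\cap W\ne\emptyset$.
\item[(2)] If some atom covers $W$ at time $t$, then some vertex of $W$ covers $W$ at a time $t'\le t$.
\item[(3)] If $v$ is large at time $t$, then fewer than $3s$ vertices outside $S_v(t)$ are small at time $t$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) If $v$ is large, there is an edge from $U_v$ to $W$, and by (\ref{eq:closed}) its end lies in $U_v$. If $U_v$ meets $W$, then $W\subseteq U_v$ by (\ref{eq:closed}) and strong connectivity.

(2) Consider the first step after which some atom $v$ covers $W$. Suppose that in this step $v$ absorbs $j$. Then $S_j\cap W=\emptyset$. Since $j$ did not cover $W$, (1) gives $U_j\cap W=\emptyset$, and in particular $j\notin W$. So already before the step $S_v$ missed $W$ and, by (1), $U_v$ met $W$. Then $v$ covered $W$ before the step, a contradiction. Hence the step is an iteration that deletes $v$ from $S_v$, and $v\in W$.

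(3) Otherwise these small vertices contain a core, which $v$ covers. By (2), one of them is large.\qed
\end{proof}

\subsection{Heavy absorptions}

Absorptions with a small pivot may be cheap, but they achieve little.

\begin{lemma}
\label{lem:progress}
If $v$ performs at most $b$ heavy absorptions between the times $t$ and $t'\geq t$, then $|S_v(t)\setminus S_v(t')|\le b+3s$.
\end{lemma}
\begin{proof}
For each $j\in S_v(t)\setminus S_v(t')$ consider the last step up to time $t'$ that deletes $j$ from $S_v$. For $j\ne v$ this step is an absorption of $j$. Let $J$ be the set of those $j\ne v$ for which it is not heavy. It suffices to show $|J|<3s$.

Otherwise $J$ contains a core $W$. Let $j$ be the vertex of $W$ whose step comes last. After this step $S_v\cap W=\emptyset$, and so $S_j\cap W=\emptyset$. Since $j\in U_j\cap W$, the pivot $j$ is large by Lemma~\ref{lem:cover}(1), a contradiction.\qed
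\end{proof}

The next lemma is the heart of the lower bound. A vertex that becomes large early has many vertices in its set $S_v$ and needs many steps to get rid of them. A vertex that becomes large late can save this work only if the early vertices have done it.

\begin{lemma}
\label{lem:count}
Suppose that some atom $u$ is large at time $T$ and $|V\setminus S_u(T)|\ge m\ge14s$. Then at least $(m-14s)^2/4$ heavy absorptions occur up to time $T$.
\end{lemma}
\begin{proof}
Let $b(v)$ be the number of heavy absorptions that $v$ performs up to time $T$.

\medskip\noindent
\emph{Claim.} If $W\subseteq V\setminus S_u(T)$ and $|W|>14s$, then $b:=\max_{v\in W}b(v)$ is at least $(|W|-14s)/2$.

\medskip\noindent
\emph{Proof of claim.} By Lemma~\ref{lem:cover}(3), more than $3s$ vertices of $W$ are large at time $T$. Atoms become large one at a time, so at some time $t_1\le T$ exactly $3s$ vertices of $W$ are large. They contain a core $F$.

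Let $W^*$ be the set of vertices of $W$ that have both an edge from $F$ and an edge into $F$. It contains $F$ and is a core. Since $G$ is $s$-joined, $|W^*|\ge|W|-2s$. Let $Y$ be the set of vertices of $W^*$ that are small at time $t_1$, so that $|Y|\ge|W|-5s$. By Lemma~\ref{lem:cover}(3),
\begin{equation}
\label{eq:early}
|S_v(t)\cap Y|\ge|W|-8s\qquad\text{if $t\le t_1$ and $v$ is large at time $t$.}
\end{equation}

The atom $u$ covers $W^*$ at time $T$. By Lemma~\ref{lem:cover}(2), some $w\in W^*$ covers $W^*$ at a time $t_2\le T$. As $S_w(t_2)\cap Y=\emptyset$, (\ref{eq:early}) gives $t_2>t_1$. If $w$ is large at time $t_1$, then (\ref{eq:early}) and Lemma~\ref{lem:progress} give $b+3s\ge|W|-8s$, which suffices.

So let $w$ be small at time $t_1$. It has an edge into $F$. By (\ref{eq:closed}) and Lemma~\ref{lem:cover}(1), $S_w(t_1)$ contains some $j\in F$. We have $j\ne w$, because $j$ is large at time $t_1$. Since $j\notin S_w(t_2)$, the vertex $w$ absorbs $j$ in some step $t$ with $t_1<t\le t_2$. Applying (\ref{eq:early}) and Lemma~\ref{lem:progress} to $j$, we obtain
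\[
|S_j(t-1)\cap Y|\ \ge\ |W|-11s-b .
\]
All these vertices lie in $S_w(t)$, and none lies in $S_w(t_2)$. Lemma~\ref{lem:progress}, applied to $w$, gives $b+3s\ge|W|-11s-b$. This proves the claim.

\medskip
Now list $m$ vertices of $V\setminus S_u(T)$ as $v_1,\dots,v_m$ with $b(v_1)\le\dots\le b(v_m)$. For $i>14s$, the claim with $W=\{v_1,\dots,v_i\}$ gives $b(v_i)\ge(i-14s)/2$. Summing over $i$ proves the lemma.\qed
\end{proof}

\begin{theorem}
\label{thm:cubic}
$\Opt(\N_G)\ge(k-14s)^3/12-k^2$.
\end{theorem}
\begin{proof}
For $14s\le m\le k$, let $T_m$ be the first time at which some large atom $u$ satisfies $|V\setminus S_u|\ge m$. It exists, because $n_0$ absorbs every vertex and ends with $U_{n_0}=V$ and $S_{n_0}=\emptyset$.

Count the pairs that consist of a number $m$ and a heavy absorption up to time $T_m$. By Lemma~\ref{lem:count} there are at least $\sum_m(m-14s)^2/4\ge(k-14s)^3/12$ of them. If a heavy absorption with pivot $j$ takes place in step $t\le T_m$, then $k-|S_j(t-1)|<m$ by the choice of $T_m$. So this absorption belongs to at most $|S_j(t-1)|$ pairs. This number is at most its overhead, unless the absorption removes $j$. At most $k$ absorptions remove their pivot, and they belong to at most $k^2$ pairs. Now apply Lemma~\ref{lem:length}.\qed
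\end{proof}

Putting the bounds together, we obtain the main result.

\begin{theorem}
\label{thm:main}
For all $K\ge2$ and $E\ge1$, with absolute constants,
\[
\Opt(K,E)\in\Theta\bigl(K+\min\{K,E\}^3+E\cdot\rho(K,E)\bigr).
\]
If $E/K\to\infty$ and $E/K^2\to0$, then
\[
\bigl(\tfrac1{12}-o(1)\bigr)K^3\ \le\ \Opt(K,E)\ \le\ \bigl(\tfrac18+o(1)\bigr)K^3 .
\]
\end{theorem}
\begin{proof}
The upper bounds are Theorems \ref{thm:upper} and \ref{thm:explicit}. Lemma~\ref{lem:code} gives the lower bounds $\Omega(K)$ and $\Omega(E\rho)$.

Fix $0<\varepsilon<1/14$. By Lemma~\ref{lem:joined}(1) and Theorem~\ref{thm:cubic}, for all large $k$ there is an SDN with $k+2$ atoms and excess at most $(\lceil2/\varepsilon^2\rceil+1)k$ that needs at least $(1-14\varepsilon)^3k^3/12-\mathcal O(k^2)$ applications.

With $\varepsilon=1/28$ and $k=\lfloor\min\{K,E\}/1569\rfloor$ this gives the cubic term, provided that $\min\{K,E\}$ exceeds an absolute constant. Otherwise the cubic term is dominated by $K$. For the second statement, take $k=K-2$ and $\varepsilon$ arbitrarily small.\qed
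\end{proof}

\section{Weakly Deterministic Negotiations}
\label{sec:weak}

\begin{definition}[\cite{negI}]
A negotiation is \emph{weakly deterministic} if for every set $\X(n,a,r)$ some deterministic agent is a party of all atoms in this set.
\end{definition}

For this class, \cite{negI,DEH} use the rules of Section~\ref{sec:rules} with an additional guard on the shortcut rule, together with a \emph{useless arc rule}, which deletes an arc and leaves outcomes and transformers as they are. These rules reduce every sound, acyclic and weakly deterministic negotiation. We show that they may need exponentially many steps, because the summary itself may be hard to express.

For $k\ge2$, the negotiation $\N_k$ has agents $p,b_1,\dots,b_k$. Besides $n_0$ and $n_f$ it has, for each $i$, three atoms $m_i$, $m_i^0$, $m_i^1$ with parties $p$ and $b_i$. The atom $m_i$ has the outcomes $0$ and $1$, and all other atoms have one outcome.
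\begin{itemize}
\item The atom $n_0$ sends each $b_i$ to $m_i$, and $p$ to $m_1$.
\item The outcome $(m_i,z)$ sends $b_i$ to $m_i^z$. It sends $p$ to $m_{i+1}$ if $i<k$, and to $\{m_1^0,m_1^1\}$ if $i=k$.
\item The atom $m_i^z$ sends $b_i$ to $n_f$. It sends $p$ to $\{m_{i+1}^0,m_{i+1}^1\}$ if $i<k$, and to $n_f$ if $i=k$.
\end{itemize}
The state of $p$ is a word, and the other agents have only one state. The outcome $(m_i,z)$ and the outcome of $m_i^z$ append the letter $(i,z)$ to the word. The remaining transformers are identities.

The negotiation $\N_k$ is acyclic and weakly deterministic. Every maximal occurrence sequence from $x_0$ chooses bits $z_1,\dots,z_k$ at $m_1,\dots,m_k$ and then visits $m_1^{z_1},\dots,m_k^{z_k},n_f$. So $\N_k$ is sound, and its summary appends an arbitrary word of the copy language
\[
M_k=\{\,ww\mid w=(1,z_1)\cdots(k,z_k),\ z\in\{0,1\}^k\,\}.
\]

A \emph{circuit} is a sequence of gates. Each gate is either a transformer of $\N_k$ or an \emph{operation}, that is, a union, concatenation or star of earlier gates. The next proof is the usual argument for the size of context-free grammars of finite languages, see e.g.\ \cite{Filmus}.

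\begin{lemma}
\label{lem:copy}
A circuit that computes the summary of $\N_k$ has at least $2^{k/2}$ operations.
\end{lemma}
\begin{proof}
Each gate $g$ appends the words of a nonempty language $L_g$. Discard the gates from which no path leads to the output. By induction from the output, for each remaining gate there are words $y,y'$ with $yL_gy'\subseteq M_k$. So all words of $L_g$ have the same length, which is $0$ if $g$ is a star. If this length is at most $k$, then $L_g$ has only one word, because each of its letters is repeated at distance $k$, within $y$ or $y'$.

Given $ww\in M_k$, walk down from the output, keeping a factor of $ww$ that belongs to the language of the current gate. At a union, go to an operand that contains the factor. At a concatenation, go to the operand that produces the longer part. Stop as soon as the factor has length at most $k$. Its length is then greater than $k/2\ge1$, so the gate is an operation. The only word of this gate fixes more than $k/2$ bits of $w$. So at most $2^{k/2}$ of the $2^k$ walks end at the same gate.\qed
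\end{proof}

\begin{theorem}
\label{thm:weak}
The sound, acyclic and weakly deterministic negotiation $\N_k$ has $3k+2$ atoms and $4k+2$ outcomes. Reducing it to a single atom takes at least $2^{k/4}-1$ applications of the merge, iteration, shortcut and useless arc rules.
\end{theorem}
\begin{proof}
Consider a reduction of length $T$. An application decreases the number of outcomes by at most one, and one outcome is left at the end. So there are never more than $T+1$ outcomes, and each application performs at most $T+1$ operations on transformers. Lemma~\ref{lem:copy} gives $T(T+1)\ge2^{k/2}$.\qed
\end{proof}

\section{Conclusions}

We have determined, up to a constant factor, how many applications of the merge, iteration and shortcut rules are needed to summarize a sound deterministic negotiation. The cost has a cubic part, which depends only on the number of choice atoms, and a part for bringing together outcomes with different targets. Both parts are unavoidable.

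We have not determined the leading constant. For $K\ll E\ll K^2$ it lies between $1/12$ and $1/8$, and its exact value remains open. The lower bounds of Section~\ref{sec:lower} concern the three given rules. In contrast, Lemma~\ref{lem:copy} applies to every algorithm that builds the summary by union, concatenation and star. So no further rules of this kind can give a polynomial algorithm for weakly deterministic negotiations.

\end{document}
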